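\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ht}{\widetilde H^s(\Omega)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\title[The inverse fractional conductivity problem]{An elementary proof of the characterization of uniqueness for the inverse fractional conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, fractional conductivity equation, Calder\'on problem, Liouville transformation}
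\subjclass[2020]{Primary 35R30; secondary 26A33, 35R11}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Railo and Zimmermann that decides when two fractional conductivities produce the same partial exterior data on a domain bounded in one direction. One formula for the difference of the Dirichlet-to-Neumann maps covers both overlapping and disjoint measurement sets. The Liouville transformation, together with the multiplier property it requires, follows from a pointwise identity and Fatou's lemma. No product or composition theorems in Bessel potential spaces are needed. Positivity of one solution replaces Runge approximation and the Alessandrini identity, and the unique continuation property is proved in a few lines. The argument also shows that a single measurement suffices in both cases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
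\tableofcontents

\section{Introduction}

This article concerns the partial data inverse problem for the fractional conductivity equation
\begin{equation}\label{eq:cond}
\begin{split}
\Div_s(\Theta_\gamma\cdot\nabla^s u)&=0\quad\text{in }\Omega,\\
u&=f\quad\text{in }\Omega_e.
\end{split}
\end{equation}
Here $0<s<1$, $\Omega\subset\R^n$ is open and $\Omega_e=\R^n\setminus\overline\Omega$. A \emph{conductivity} is a function $\gamma\in L^\infty(\R^n)$ with a positive lower bound, and we always write $a=\gamma^{1/2}$. The operator in \eqref{eq:cond} is defined by the bilinear form
\begin{equation}\label{eq:form}
B_a(u,v)=\frac12\iint_{\R^{2n}}a(x)a(y)\,(u(x)-u(y))(v(x)-v(y))\,K(x-y)\,dx\,dy,
\end{equation}
where $K(z)=C_{n,s}|z|^{-n-2s}$ is the kernel of the fractional Laplacian $(-\Delta)^s$. If $u$ solves \eqref{eq:cond}, the Dirichlet-to-Neumann (DN) map is given by $\langle\Lambda_\gamma f,g\rangle=B_a(u,g)$. For nonempty open sets $W_1,W_2\subset\Omega_e$ the question is: \emph{Which conductivities have the same data $\Lambda_\gamma f|_{W_2}$, $f\in C_c^\infty(W_1)$?}

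Ghosh, Salo and Uhlmann \cite{GSU20} solved the corresponding problem for the fractional Schr\"odinger equation, using the unique continuation property (UCP) of $(-\Delta)^s$ and Runge approximation. Covi \cite{Cov20} reduced \eqref{eq:cond} to that equation by a Liouville transformation, for conductivities equal to one in $\Omega_e$. Railo and Zimmermann \cite[Theorem 2.8]{RZ23a} allowed unbounded domains and conductivities that vary in the exterior, and found a dichotomy. Uniqueness holds when $W_1$ and $W_2$ meet. When they are disjoint, equality of the data is equivalent to a nonlocal equation for $\gamma_1^{1/2}-\gamma_2^{1/2}$, which leads to the counterexamples in \cite{RZ23b}.

The hypothesis on the measurement sets was relaxed in \cite{CRZ22}. For overlapping sets, a proof without Runge approximation appeared in \cite{RZ24}. Uhlmann and Zimmermann \cite{UZ26} recently removed the Liouville transformation from that case as well, and proved uniqueness for $L^\infty$ conductivities on bounded domains. Their article does not cover disjoint sets. As far as we know, the existing proofs of that half of the dichotomy \cite{RZ23a,CRZ22} rest on the Runst--Sickel product estimates in Triebel--Lizorkin spaces \cite{BM01}, a composition theorem \cite{AF92}, the Alessandrini identity and Runge approximation. Our aim is to prove the whole dichotomy without these tools. The only results on fractional operators that we quote are the textbook facts in Section \ref{sec:spaces}.

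Section \ref{sec:results} contains the statements and a comparison with earlier proofs. Section \ref{sec:prelim} covers the direct problem and the UCP. Section \ref{sec:bounded} gives the arguments that apply to all conductivities, which settle the overlapping case. The Liouville transformation and the disjoint case are treated in Section \ref{sec:liouville}.

\section{Main results}\label{sec:results}

\subsection{Characterization of uniqueness}
An open set $\Omega$ is \emph{bounded in one direction} if it lies in a slab $\{|x\cdot e|<R\}$ with $|e|=1$. This is equivalent to \cite[Definition 2.1]{RZ23a}. We assume nothing about $\partial\Omega$. Given conductivities $\gamma_1,\gamma_2$, we set
\[
a_j=\gamma_j^{1/2},\qquad m_j=a_j-1,\qquad m_0=m_1-m_2=a_1-a_2 .
\]
If $s<n/2$ and $m_j$ lies in the Bessel potential space $H^{2s,\frac n{2s}}(\R^n)$, we also set
\[
q_j=-\frac{(-\Delta)^sm_j}{a_j}\in L^{\frac n{2s}}(\R^n).
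\]
The theorem to be proved is the following.

\begin{theorem}[Railo--Zimmermann]\label{thm:main}
Let $\Omega\subset\R^n$ be open and bounded in one direction, and let $0<s<\min(1,n/2)$. Let $\gamma_1,\gamma_2$ be conductivities with $m_1,m_2\in H^{2s,\frac n{2s}}(\R^n)$ and $m_0\in H^s(\R^n)$. Let $W_1,W_2\subset\Omega_e$ be nonempty open sets that do not meet $\supp m_1\cup\supp m_2$. Consider the condition
\begin{equation}\label{eq:data}
\Lambda_{\gamma_1}f|_{W_2}=\Lambda_{\gamma_2}f|_{W_2}.
\end{equation}
\begin{enumerate}[(i)]
\item\label{main:i} If $W_1\cap W_2\neq\emptyset$, then \eqref{eq:data} holds for all $f\in C_c^\infty(W_1)$ if and only if $\gamma_1=\gamma_2$ in $\R^n$.
\item\label{main:ii} If $W_1\cap W_2=\emptyset$, then \eqref{eq:data} holds for all $f\in C_c^\infty(W_1)$ if and only if $m_1-m_2$ is the unique solution of
\begin{equation}\label{eq:pde}
\begin{split}
(-\Delta)^sm-\frac{(-\Delta)^sm_1}{\gamma_1^{1/2}}\,m&=0\quad\text{in }\Omega,\\
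m&=m_0\quad\text{in }\Omega_e.
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

As in \cite{RZ23a}, solutions are weak solutions in $H^s(\R^n)$, and the exterior condition in \eqref{eq:pde} means $m-m_0\in\Ht$. Our proof only ever uses one exterior value, so it gives the following stronger statement with no extra work.

\begin{theorem}[Single measurement]\label{thm:single}
Let $\Omega\subset\R^n$ be open and bounded in one direction, let $0<s<1$, and let $W_1,W_2\subset\Omega_e$ be nonempty open sets. Let $\gamma_1,\gamma_2$ be conductivities that agree a.e.\ in $W_1\cup W_2$.
\begin{enumerate}[(i)]
\item\label{single:i} If \eqref{eq:data} holds for one nonzero $f\in C_c^\infty(W_1\cap W_2)$, then $\gamma_1=\gamma_2$ a.e.\ in $\R^n$.
\item\label{single:ii} If $W_1\cap W_2=\emptyset$, $s<n/2$ and $m_1,m_2\in H^{2s,\frac n{2s}}(\R^n)$, then the following are equivalent:
\begin{enumerate}[(a)]
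\item \eqref{eq:data} holds for one nonzero, nonnegative $f\in C_c^\infty(W_1)$;
\item $q_1=q_2$ a.e.\ in $\Omega$;
\item \eqref{eq:data} holds for all $f\in C_c^\infty(W_1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier proofs}
The proof has four ingredients.

\emph{The Liouville transformation} (Lemma \ref{lem:liouville}). This is the main simplification. The formula is due to Covi \cite{Cov20}, and the pointwise identity behind it is that of the ground state representation of Frank, Lieb and Seiringer \cite{FLS08}. In \cite{RZ23a,RZ24} product and composition theorems are used to show that $a$ and $1/a$ are multipliers on $H^s(\R^n)$, and these bounds justify the formula. We reverse the order: the formula for a mollified conductivity already implies both bounds. This replaces \cite[Theorem 8.6]{RZ23a} and the appendix on which it depends.

\emph{Positivity} (Lemma \ref{lem:positive}). A solution with nonnegative, nonzero exterior value is positive a.e.\ in $\Omega$, so one can divide by it. This replaces Runge approximation and the Alessandrini identity. Subtracting the equations of two equal solutions is the single measurement method of \cite{GRSU20}, applied to \eqref{eq:cond} in \cite{Cov20}. There the zero set of the solution is controlled by unique continuation. Positivity, a form of the classical strong maximum principle, is used in related single measurement problems in \cite{DRR26,HL26}.

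\emph{The difference of the DN maps} (Proposition \ref{prop:difference}). The equality $a_1u_1=a_2u_2$ of weighted solutions goes back to \cite{RZ24}. Uhlmann and Zimmermann \cite{UZ26} derive it directly from \eqref{eq:form} and then apply the UCP a second time, to $m_0$. Our proof of Theorem \ref{thm:single}\ref{single:i} is their argument, written as one identity that also serves the disjoint case.

\emph{Unique continuation} (Lemma \ref{lem:ucp}). The statement is known, and \cite{GSU20,UZ26} prove it through the Caffarelli--Silvestre extension. Elementary proofs that differentiate the kernel go back to Riesz \cite{Rie38}; see \cite{IM20,AS25,BS26}. We include a short variant that uses only powers of the Laplacian and polynomials in one variable. It resembles the heat kernel moment argument of \cite{FGKU21}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev spaces and the fractional Laplacian}\label{sec:spaces}
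Functions are real valued. We write $\E$ for the form \eqref{eq:form} with $a\equiv1$, and $B[u]=B(u,u)$ for any bilinear form $B$. The quantities $B_a[u]$ and $\E[u]$ are defined in $[0,\infty]$ for every measurable $u$, and they are comparable with constants depending only on the bounds of $a$. We use the following standard facts; see \cite[Sections 2, 3 and 6]{DPV12} and, for (F4), \cite[Chapter V, Section 3]{Ste70}.
\begin{enumerate}[(F1)]
\item $H^s=H^s(\R^n)$ consists of the $u\in L^2$ with $\E[u]<\infty$, and $\norm u_{L^2}^2+\E[u]$ is comparable to $\norm u_{H^s}^2$. The subspace $C_c^\infty(\R^n)$ is dense. On $H^s$, $\E$ is the bilinear form of $(-\Delta)^s$.
\item $(-\Delta)^s\psi(x)=\frac12\int(2\psi(x)-\psi(x+z)-\psi(x-z))K(z)\,dz$ for $\psi\in C_c^\infty(\R^n)$.
\item If $s<n/2$, then $H^s\hookrightarrow L^{\frac{2n}{n-2s}}$. By H\"older's inequality, $\int|huv|\le C\norm h_{L^{n/2s}}\norm u_{H^s}\norm v_{H^s}$.
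\item If $1<p<\infty$ and $m\in H^{2s,p}(\R^n)$, then $h=(-\Delta)^sm$ lies in $L^p$, and $\int h\psi=\int m\,(-\Delta)^s\psi$ for $\psi\in C_c^\infty(\R^n)$.
\end{enumerate}

If $b$ is bounded and is either Lipschitz or in $H^s$, then
\begin{equation}\label{eq:parts}
\E(b,\psi)=\int b\,(-\Delta)^s\psi\,dx\qquad\text{for }\psi\in C_c^\infty(\R^n).
\end{equation}
Indeed, the double integral converges absolutely. By symmetry, its part over $|x-y|>\delta$ is the integral of $b$ against the expression in (F2) truncated to $|z|>\delta$. This expression converges in $L^1$ as $\delta\to0$, since the second difference of $\psi$ has $L^1$ norm $O(\min(1,|z|^2))$.

The space $\Ht$ is the closure of $C_c^\infty(\Omega)$ in $H^s$. Its elements vanish a.e.\ outside $\Omega$. By mollification, it contains every $H^s$ function with compact support in $\Omega$.

\subsection{Poincar\'e inequality and the DN map}
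From now on $\Omega\subset\{|x\cdot e|<R\}$. If $x\in\Omega$ and $z\cdot e>2R$, then $x+z\notin\Omega$. Keeping only the pairs $(x,x+z)$ of this kind in $\E[u]$ gives the familiar estimate
\[
\E[u]\ge\frac12\Big(\int_{z\cdot e>2R}K(z)\,dz\Big)\norm u_{L^2}^2\qquad\text{for }u\in\Ht.
\]
Thus $B_a$ is an equivalent inner product on $\Ht$. By the Riesz representation theorem, for each $f\in H^s$ there is a unique $u$ with
\[
u-f\in\Ht,\qquad B_a(u,\phi)=0\quad\text{for all }\phi\in\Ht .
\]
This is the solution of \eqref{eq:cond}. The restriction $\Lambda_\gamma f|_{W_2}$ is the distribution $g\mapsto B_a(u,g)$, $g\in C_c^\infty(W_2)$.

If $w\in L^2\cup L^\infty$ vanishes a.e.\ in an open set $U$, then $K*w(x)=\int K(x-y)w(y)\,dy$ converges absolutely for $x\in U$, and it may be differentiated there under the integral sign. If $v\in\Ht$ and $g\in C_c^\infty(\Omega_e)$, the supports of $v$ and $g$ are a positive distance apart. Expanding the product in \eqref{eq:form} then gives
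\begin{equation}\label{eq:offdiag}
B_a(v,g)=-\int_{\Omega_e}ag\;K*(av)\,dx .
\end{equation}

\subsection{Unique continuation}

\begin{lemma}[UCP]\label{lem:ucp}
Let $w\in L^2(\R^n)\cup L^\infty(\R^n)$ vanish a.e.\ in a nonempty open set $U$. If $K*w=0$ in $U$, then $w=0$ a.e.\ in $\R^n$.
\end{lemma}

\begin{proof}
We have $\Delta|x|^{-\beta}=\beta(\beta+2-n)|x|^{-\beta-2}$, and the coefficient is nonzero for $\beta>n$. Applying powers of $\Delta$ to $K*w$ shows that
\begin{equation}\label{eq:moments}
\int P(|x-y|^{-2})\,|x-y|^{-n-2s}\,w(y)\,dy=0
\end{equation}
for every $x\in U$ and every polynomial $P$. For fixed $x\in U$, the function $|x-y|^{-2}$ is bounded on $\R^n\setminus U$ and $|x-y|^{-n-2s}w(y)$ is integrable. By the Weierstrass approximation theorem, \eqref{eq:moments} therefore holds for every continuous $P\colon[0,\infty)\to\R$. Take $P(t)=t^{-(n+2s)/2}e^{-1/t}$, with $P(0)=0$. This gives $\int e^{-|x-y|^2}w(y)\,dy=0$ for $x\in U$. Hence the entire function
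\[
\C^n\ni\zeta\mapsto\int e^{2\zeta\cdot y}e^{-|y|^2}w(y)\,dy
\]
vanishes on the open subset $U$ of $\R^n$, and so it vanishes identically. For $\zeta\in i\R^n$ this says that the integrable function $e^{-|y|^2}w$ has zero Fourier transform.
\end{proof}

\section{Bounded conductivities and overlapping measurements}\label{sec:bounded}

No regularity of the conductivities is used in this section. We abbreviate $B_j=B_{a_j}$.

\begin{proposition}[Difference of the DN maps]\label{prop:difference}
Suppose that $\gamma_1=\gamma_2$ a.e.\ in $W=W_1\cup W_2$. Let $f\in C_c^\infty(W_1)$, let $u_j$ solve \eqref{eq:cond} with conductivity $\gamma_j$, and put $w=a_1u_1-a_2u_2$. Then
\begin{equation}\label{eq:difference}
\Lambda_{\gamma_1}f-\Lambda_{\gamma_2}f=a_1\big(f\,(K*m_0)-K*w\big)\quad\text{in }W_2 .
\end{equation}
If $W_2\not\subset\supp f$, then \eqref{eq:data} holds if and only if $w=0$ in $\R^n$ and $f\,(K*m_0)=0$ in $W_2$.
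\end{proposition}

\begin{proof}
Since $a_1f=a_2f$, we have
\begin{equation}\label{eq:w}
w=a_1(u_1-f)-a_2(u_2-f).
\end{equation}
Thus $w\in L^2$ and $m_0\in L^\infty$ both vanish in $W$. Let $g\in C_c^\infty(W_2)$. By \eqref{eq:offdiag} and \eqref{eq:w},
\[
B_1(u_1-f,g)-B_2(u_2-f,g)=-\int_{W}a_1g\,(K*w)\,dx .
\]
The integrand of $B_1(f,g)-B_2(f,g)$ vanishes when $x,y\in W$, because $a_1=a_2$ there. It also vanishes when $x,y\notin W$, because $f=0$ there. For $x\in W$ and $y\notin W$ it equals $\frac12a_1(x)m_0(y)f(x)g(x)K(x-y)$. By symmetry,
\[
B_1(f,g)-B_2(f,g)=\int_{W}a_1fg\,(K*m_0)\,dx .
\]
Adding the last two displays proves \eqref{eq:difference}.

If \eqref{eq:data} holds, then $K*w=0$ in the nonempty open set $W_2\setminus\supp f$. Lemma \ref{lem:ucp} gives $w=0$, and then \eqref{eq:difference} gives $f\,(K*m_0)=0$ in $W_2$. The converse is immediate from \eqref{eq:difference}.
\end{proof}

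\begin{proof}[Proof of Theorem \ref{thm:single}\ref{single:i}]
The support of $f$ is a compact subset of the open set $W_2$, so it is not all of $W_2$. By Proposition \ref{prop:difference}, $K*m_0=0$ in the nonempty open set $\{f\ne0\}$, where $m_0$ also vanishes. Lemma \ref{lem:ucp} gives $m_0=0$.
\end{proof}

The next lemma is needed only for disjoint measurement sets.

\begin{lemma}[Positivity]\label{lem:positive}
If $f\in C_c^\infty(\Omega_e)$ is nonnegative and nonzero, then the solution $u$ of \eqref{eq:cond} is positive a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Let $A\subset\Omega$ be a bounded measurable set on which $u\le0$. Choose $v\in\Ht$ such that $B_a(v,\phi)=\int_A\phi$ for all $\phi\in\Ht$. For $\phi\in C_c^\infty(\Omega)$ we have $B_a[|\phi|]\le B_a[\phi]$ and $|\phi|\in\Ht$, so
\[
B_a[|\phi|-v]=B_a[|\phi|]-2\int_A|\phi|+B_a[v]\le B_a[\phi]-2\int_A\phi+B_a[v]=B_a[\phi-v].
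\]
Letting $\phi\to v$ in $H^s$, we see that $|\phi|\to v$ as well. Hence $v\ge0$. Since $f=0$ on $A$ and $B_a(u,v)=0$, formula \eqref{eq:offdiag} yields
\[
0\ge\int_A(u-f)=B_a(v,u-f)=-B_a(v,f)=\int_{\Omega_e}af\;K*(av)\,dx .
\]
As $K>0$, the right side is positive unless $v=0$. Thus $v=0$, so $\int_A\phi=0$ for all $\phi\in C_c^\infty(\Omega)$, and $A$ is a null set.
\end{proof}

\section{The Liouville transformation and disjoint measurements}\label{sec:liouville}

\subsection{Liouville transformation}
Let $s<n/2$, and let $\gamma$ be a conductivity with $a-1\in H^{2s,\frac n{2s}}(\R^n)$. Set
\[
h=(-\Delta)^s(a-1),\qquad q=-\frac ha,\qquad Q(u,v)=\E(u,v)+\int quv\,dx .
\]
By (F3) and (F4), $Q$ is a bounded symmetric form on $H^s$. It is the form of $(-\Delta)^s+q$.

\begin{lemma}[Liouville transformation]\label{lem:liouville}
Multiplication by $a$ and by $1/a$ is bounded on $H^s$ and preserves $\Ht$, and
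\begin{equation}\label{eq:liouville}
B_a(u,v)=Q(au,av)\qquad\text{for all }u,v\in H^s .
\end{equation}
In particular, $Q[v]=B_a[v/a]>0$ for every nonzero $v\in\Ht$.
\end{lemma}

\begin{proof}
For real numbers $\alpha,\beta,\xi,\eta$ one has
\begin{equation}\label{eq:algebra}
\alpha\beta(\xi-\eta)^2=(\alpha\xi-\beta\eta)^2-(\alpha-\beta)(\alpha\xi^2-\beta\eta^2).
\end{equation}
Let $a_\eps=a*\rho_\eps$ and $h_\eps=h*\rho_\eps$, where $\rho_\eps$ is a standard even mollifier. Then $a_\eps$ is smooth and Lipschitz, and it has the same upper and lower bounds as $a$. Moreover, $a_\eps\to a$ a.e.\ and $h_\eps\to h$ in $L^{\frac n{2s}}$. Since $(-\Delta)^s$ commutes with mollification, \eqref{eq:parts} and (F4) give
\[
\E(a_\eps,\psi)=\E(a_\eps-1,\psi)=\int h_\eps\psi\qquad\text{for }\psi\in C_c^\infty(\R^n).
\]
Let $u\in C_c^\infty(\R^n)$. Apply \eqref{eq:algebra} to the numbers $a_\eps(x),a_\eps(y),u(x),u(y)$ and integrate against $\frac12K(x-y)$. The result is
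\[
B_{a_\eps}[u]=\E[a_\eps u]-\int h_\eps a_\eps u^2 .
\]
For $\phi\in C_c^\infty(\R^n)$, the two choices $u=\phi$ and $u=\phi/a_\eps$ give
\[
\E[a_\eps\phi]=B_{a_\eps}[\phi]+\int h_\eps a_\eps\phi^2,
\qquad
B_{a_\eps}[\phi/a_\eps]=\E[\phi]-\int\frac{h_\eps}{a_\eps}\,\phi^2 .
\]
Let $\eps\to0$. The right sides converge, by dominated convergence and because $h_\eps\to h$ in $L^1_{\rm loc}$. Fatou's lemma on the left sides gives
\begin{equation}\label{eq:fatou}
\E[a\phi]\le B_a[\phi]+\int ha\phi^2,
\qquad
B_a[\phi/a]\le\E[\phi]-\int\frac ha\,\phi^2 .
\end{equation}

By (F3), both right sides in \eqref{eq:fatou} are at most $C\norm\phi_{H^s}^2$. Hence $\norm{a^{\pm1}\phi}_{H^s}\le C\norm\phi_{H^s}$, and by density multiplication by $a^{\pm1}$ is bounded on $H^s$. If $\phi\in C_c^\infty(\Omega)$, then $a^{\pm1}\phi$ has compact support in $\Omega$, so it lies in $\Ht$. By density again, both multiplications preserve $\Ht$.

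The inequalities \eqref{eq:fatou} read $Q[a\phi]\le B_a[\phi]$ and $B_a[\phi/a]\le Q[\phi]$. They now extend by continuity to all $\phi\in H^s$. For $u\in H^s$, use the second with $\phi=au$ and the first with $\phi=u$ to get
\[
B_a[u]\le Q[au]\le B_a[u].
\]
Polarization gives \eqref{eq:liouville}.
\end{proof}

\subsection{Proofs of the main results}
We write $Q_j$ for the form $Q$ associated with $\gamma_j$.

\begin{proof}[Proof of Theorem \ref{thm:single}\ref{single:ii}]
Let $f\in C_c^\infty(W_1)$, and let $u_1,u_2,w$ be as in Proposition \ref{prop:difference}. Since $\supp f$ does not meet $W_2$, that proposition says that \eqref{eq:data} is equivalent to $w=0$.

By Lemma \ref{lem:liouville} and \eqref{eq:w}, we have $w\in\Ht$, and $Q_j(a_ju_j,\phi)=B_j(u_j,\phi/a_j)=0$ for all $\phi\in\Ht$. Therefore
\[
Q_1(w,\phi)=Q_2(a_2u_2,\phi)-Q_1(a_2u_2,\phi)=\int_\Omega(q_2-q_1)\,a_2u_2\,\phi\,dx\qquad\text{for }\phi\in\Ht .
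\]
If $w=0$, then $(q_2-q_1)u_2=0$ a.e.\ in $\Omega$. Conversely, if this product vanishes, then $Q_1[w]=0$, so $w=0$ by Lemma \ref{lem:liouville}. We have shown that, for each $f\in C_c^\infty(W_1)$,
\[
\eqref{eq:data}\quad\Longleftrightarrow\quad(q_2-q_1)u_2=0\ \text{ a.e.\ in }\Omega .
\]
Hence (b) implies (c), which trivially implies (a). By Lemma \ref{lem:positive}, (a) implies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The support assumption gives $\gamma_1=\gamma_2=1$ a.e.\ in $W_1\cup W_2$, so Theorem \ref{thm:single} applies. Its first part gives \ref{main:i}, since equal conductivities have equal DN maps.

For \ref{main:ii}, recall that $m$ solves \eqref{eq:pde} when $m-m_0\in\Ht$ and $Q_1(m,\phi)=0$ for all $\phi\in\Ht$. By density, it suffices to test with $\phi\in C_c^\infty(\Omega)$. The difference $v$ of two solutions lies in $\Ht$ and satisfies $Q_1[v]=0$, so $v=0$ by Lemma \ref{lem:liouville}. Thus \eqref{eq:pde} has at most one solution, and it remains to decide when $m_0$ is one.

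We have $(-\Delta)^sm_j=-q_ja_j$ and $m_0=a_1-a_2\in H^s\cap L^\infty$. For $\phi\in C_c^\infty(\Omega)$, \eqref{eq:parts} and (F4) give
\[
Q_1(m_0,\phi)=\int\big(-q_1a_1+q_2a_2+q_1(a_1-a_2)\big)\phi\,dx=\int a_2(q_2-q_1)\phi\,dx .
\]
So $m_0$ solves \eqref{eq:pde} exactly when $q_1=q_2$ a.e.\ in $\Omega$. By Theorem \ref{thm:single}\ref{single:ii}, this is equivalent to \eqref{eq:data} for all $f\in C_c^\infty(W_1)$.
\end{proof}

\end{document}
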